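\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\opk[1]{\mathop{\mathrm{#1}}\nolimits}
\newcommand\Hom{\opk{Hom}}
\newcommand\tr{\opk{tr}}
\newcommand\diag{\opk{diag}}
\newcommand\U{\opk{U{}}}
\newcommand\ip[2]{\left\langle#1,#2\right\rangle}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\defn[1]{\textsl{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The absolute bound for unitary designs\\ without representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A unitary $t$-design is a finite set of matrices over which polynomials of bidegree $(t,t)$ have the same average as over $\U(d)$. Roy and Scott bounded the size of such a set from below by the dimension of a space of polynomials, and they computed that dimension by decomposing a mixed tensor power into irreducible representations. In this paper, we give a short proof of their theorem, for all $d$ and $t$, that uses only determinants, orthonormal bases, and one change of variables. The decomposition is replaced by a count of class functions. We also recover their upper bounds for unitary codes and for the smallest weighted design.
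\end{abstract}

\section{Introduction}
\label{sec:intro}

Unitary designs appear in quantum information theory when an average over all unitary matrices has to be carried out with finitely many of them \cite{Dankert09,Gross07,Scott08}. It is then natural to ask how few matrices can suffice.

Write $\Hom(r,s)$ for the space of functions on $\U(d)$ spanned by the products of $r$ entries of $U$ and $s$ entries of $U^*$, and write $D(d,r,s)$ for its dimension. A finite nonempty set $X\subseteq\U(d)$ is a \defn{unitary $t$-design} if
\begin{equation}
\frac{1}{|X|}\sum_{U\in X}f(U)=\int_{\U(d)}f(U)\,dU
\qquad\text{for all } f\in\Hom(t,t),
\label{eqn:design}
\end{equation}
where $dU$ is the Haar probability measure. Equivalently, $U^{\otimes t}\otimes(U^*)^{\otimes t}$ has the same average over $X$ as over $\U(d)$.

For an integer vector $\mu=(\mu_1,\ldots,\mu_d)$, let $|\mu|$ be the sum of its entries and $|\mu_+|$ the sum of its positive entries. Put
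\begin{gather*}
P(r,s):=\{\mu\in\mathbb Z^d:\ \mu_1\geq\cdots\geq\mu_d,\ |\mu|=r-s,\ |\mu_+|\leq r\},\\
d_\mu:=\prod_{1\leq i<j\leq d}\frac{\mu_i-\mu_j+j-i}{j-i}.
\end{gather*}
The \defn{absolute bound} of Roy and Scott \cite[Theorems 7 and 8]{Roy09} says that every $t$-design in $\U(d)$ satisfies
\begin{equation}
|X|\geq D(d,r,s)=\sum_{\mu\in P(r,s)}d_\mu^2,
\qquad r=\lceil t/2\rceil,\quad s=\lfloor t/2\rfloor.
\label{eqn:main}
\end{equation}
The case $t=2$ is due to Gross, Audenaert, and Eisert \cite{Gross07}.

The inequality in \eqref{eqn:main} has a short proof, as it does for spherical designs \cite{Delsarte77}. The work lies in the equality, which turns the bound into a number. Roy and Scott derive it from the classification of the irreducible representations of $\U(d)$, Weyl's dimension formula, Stembridge's decomposition of mixed tensor powers \cite{Stembridge87}, and the Schur orthogonality relations. The same space has been studied as the dual of the rational Schur algebra: Dipper and Doty \cite{Dipper08} describe it through highest weights, and Dipper, Doty, and Stoll \cite{Dipper13} construct a basis of bideterminants. More recently, Defant {\it et al}.\ \cite{Defant26} obtained the reproducing kernel of $\Hom(r,0)$ from its Peter--Weyl decomposition.

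In this paper, we prove both parts of \eqref{eqn:main} without any of these results. The dimension of $\Hom(r,s)$ is the value at $I$ of its reproducing kernel. That kernel is a class function, so we need a basis only for the class functions in $\Hom(r,s)$. We find one by counting: one determinant produces $|P(r,s)|$ independent class functions, and multiplication by a second determinant shows that there are no more.

This count, Lemma \ref{lem:basis}, is what takes the place of the representation theory. The other ingredients are classical, and we prove them as well. Lemma \ref{lem:ortho} and the use of alternating polynomials come from Weyl's derivation of the character formula \cite[Chapter VII]{Weyl39}. The kernel argument is the one behind the addition formula for spherical harmonics; see \cite{Delsarte77,Harpe05} for its use with designs.

The paper has three further sections. Section \ref{sec:class} treats class functions and evaluates $D(d,r,s)$. Section \ref{sec:abs} completes the proof of \eqref{eqn:main} and gives the companion bound for codes. Section \ref{sec:weighted} records the consequences for weighted designs.

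\section{Class functions}
\label{sec:class}

Fix integers $d\geq1$ and $r,s\geq0$, and abbreviate $P:=P(r,s)$. This is a finite nonempty set. Let $T$ be the group of diagonal unitary matrices $\La=\diag(\la_1,\ldots,\la_d)$, with Haar probability measure $d\La$. The monomials $\la^a=\prod_i\la_i^{a_i}$, for $a\in\mathbb Z^d$, are orthonormal on $T$.

A \defn{class function} on $\U(d)$ is a function with $f(VUV^*)=f(U)$ for all unitary $U$ and $V$. By the spectral theorem it is determined by its restriction to $T$, and this restriction is symmetric in $\la_1,\ldots,\la_d$.

For each nonincreasing $\mu\in\mathbb Z^d$, define
\[
A_\mu(\La):=\det\bigl(\la_j^{\mu_i-i}\bigr)_{i,j=1}^d.
\]
The vectors $(\mu_i-i)_i$ are exactly the strictly decreasing integer vectors. Hence $A_\mu$ is a signed sum of $d!$ distinct monomials, and different $A_\mu$ have no monomial in common. Moreover, every alternating Laurent polynomial is a linear combination of the $A_\mu$, in which the coefficient of $A_\mu$ is that of $\prod_i\la_i^{\mu_i-i}$. By Vandermonde's formula, $|A_0|=\prod_{i<j}|\la_i-\la_j|$.

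\begin{lemma}
\label{lem:basis}
The class functions in $\Hom(r,s)$ have a basis $\{\chi_\mu:\mu\in P\}$ such that $A_0\chi_\mu=A_\mu$ on $T$.
\end{lemma}

\begin{proof}
Let $C$ be the space of class functions in $\Hom(r,s)$. First we show that $\dim C\geq|P|$. Any $\mu\in P$ can be written as $\al-\be$, where $\al$ and $\be$ are nonnegative integer vectors with $|\al|=r$ and $|\be|=s$: take the positive and negative parts of $\mu$ and add $r-|\mu_+|$ to the first entry of each. Let $m_\mu(U)$ be the coefficient of $x_1x_2\cdots x_d$ in
\[
\det\Bigl(\sum_{i=1}^d x_i\,U^{\al_i}(U^*)^{\be_i}\Bigr).
\]
(Up to normalization, this is the mixed discriminant of the $d$ matrices.) It is a class function. Each of its terms takes one entry from each matrix $U^{\al_i}(U^*)^{\be_i}$, so $m_\mu\in C$. On $T$ the determinant is $\prod_j\sum_i x_i\la_j^{\mu_i}$, and therefore
\[
m_\mu(\La)=\sum_{\sigma\in S_d}\prod_j\la_j^{\mu_{\sigma(j)}}.
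\]
Different $\mu$ give disjoint sets of monomials, so the $m_\mu$ are independent.

Now take any $f\in C$. On $T$ it is a symmetric combination of monomials $\la^{a}$ with $a=\al-\be$ for some $\al,\be\geq0$ with $|\al|=r$ and $|\be|=s$. So $A_0f$ is alternating. If $A_\nu$ occurs in it, then $\nu_i-i=a_i-\sigma(i)$ for all $i$, for some such $a$ and some permutation $\sigma$. It follows that $|\nu|=|a|=r-s$ and, for every $k$,
\[
\sum_{i\leq k}\nu_i=\sum_{i\leq k}a_i-\sum_{i\leq k}(\sigma(i)-i)\leq\sum_{i\leq k}a_i\leq r.
\]
Since $\nu$ is nonincreasing, $|\nu_+|$ is one of these partial sums, and so $\nu\in P$.

Thus $f\mapsto A_0f|_T$ maps $C$ into the $|P|$-dimensional space with basis $\{A_\mu:\mu\in P\}$. The map is injective, because $A_0$ is nonzero on a dense subset of $T$. As $\dim C\geq|P|$, it is an isomorphism. Let $\chi_\mu$ be the preimage of $A_\mu$.
\end{proof}

We give functions on $\U(d)$ the inner product $\ip fg:=\int_{\U(d)}\overline{f(U)}g(U)\,dU$.

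\begin{lemma}
\label{lem:ortho}
The functions $\chi_\mu$ are orthonormal, and $\chi_\mu(I)=d_\mu$.
\end{lemma}

\begin{proof}
We change variables from a matrix to its eigenvectors and eigenvalues. The map $(VT,\La)\mapsto U=V\La V^*$ from $(\U(d)/T)\times T$ to $\U(d)$ covers each matrix with distinct eigenvalues $d!$ times, and the other matrices form a null set. To find its Jacobian with respect to the invariant volumes, replace $V$ by $Ve^{\varepsilon Y}$ and $\La$ by $\La e^{\varepsilon W}$. Here $Y$ and $W$ are skew-Hermitian, $Y$ has zero diagonal, and $W$ is diagonal. At $\varepsilon=0$,
\[
U^*\frac{dU}{d\varepsilon}=V(\La^*Y\La-Y+W)V^*.
\]
Conjugation by $V$ preserves volume. The expression in parentheses leaves $W$ unchanged and multiplies each complex coordinate $Y_{ij}$, $i<j$, by $\overline{\la_i}\la_j-1$. So the Jacobian is $\prod_{i<j}|\la_i-\la_j|^2=|A_0|^2$, and every continuous class function $f$ satisfies Weyl's integration formula
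\[
\int_{\U(d)}f(U)\,dU=\frac1{d!}\int_T f(\La)\abs{A_0(\La)}^2\,d\La,
\]
where the constant is found by taking $f=1$. In particular,
\[
\ip{\chi_\mu}{\chi_\nu}=\frac1{d!}\int_T\overline{A_\mu}A_\nu\,d\La=\delta_{\mu\nu}.
\]

For the value at $I$, put $\la_j=q^{j-1}$ with $|q|=1$. Then $A_\mu$ and $A_0$ are both Vandermonde determinants, and
\[
\chi_\mu(\La)=\prod_{i<j}\frac{q^{\mu_j-j}-q^{\mu_i-i}}{q^{-j}-q^{-i}}\longrightarrow d_\mu
\qquad\text{as } q\to1. \qedhere
\]
\end{proof}

Following \cite{Roy09}, we form the \defn{zonal polynomial} $Z:=\sum_{\mu\in P}d_\mu\chi_\mu$. By the two lemmas,
\begin{equation}
Z\in\Hom(r,s),\qquad Z(I)=\ip ZZ=\sum_{\mu\in P}d_\mu^2.
\label{eqn:Z}
\end{equation}
This number is the dimension of the whole of $\Hom(r,s)$.

\begin{theorem}
\label{thm:dim}
For all $d\geq1$ and $r,s\geq0$,
\[
D(d,r,s)=\sum_{\mu\in P(r,s)}d_\mu^2.
\]
\end{theorem}

\begin{proof}
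Choose an orthonormal basis $f_1,\ldots,f_N$ of $\Hom(r,s)$. The kernel
\[
K_U(M):=\sum_{i=1}^N\overline{f_i(U)}f_i(M)
\]
does not depend on this choice, and $\ip{K_U}{f}=f(U)$ for all $f\in\Hom(r,s)$. For unitary $V$ and $W$, the functions $M\mapsto f_i(VMW)$ form another orthonormal basis, so $K_{VUW}(VMW)=K_U(M)$.

This has two consequences. First, $K_U(U)$ is constant, so it equals its integral $N$. Second, $K_I$ is a class function. Its coefficient at $\chi_\mu$ is $\ip{\chi_\mu}{K_I}=\overline{\chi_\mu(I)}=d_\mu$, so $K_I=Z$. Hence $N=K_I(I)=Z(I)$, and \eqref{eqn:Z} gives the result.
\end{proof}

For example, if $d\geq2$ then $P(1,1)$ consists of $0$ and $(1,0,\ldots,0,-1)$, for which $d_\mu=1$ and $d_\mu=d^2-1$. So $D(d,1,1)=1+(d^2-1)^2$, which is the bound of \cite{Gross07}. If $d=2$, then $d_\mu=\mu_1-\mu_2+1$ runs through the positive terms of $r+s+1,\,r+s-1,\ldots$, and their squares add up to $\binom{r+s+3}{3}$.

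\section{Absolute bounds}
\label{sec:abs}

The bound for designs now follows by applying \eqref{eqn:design} to a single polynomial, the one that Roy and Scott use to study tight designs \cite[Corollary 19]{Roy09}. Taking $r=\lceil t/2\rceil$ in the next theorem gives \eqref{eqn:main}.

\begin{theorem}
\label{thm:design}
Let $X$ be a $t$-design in $\U(d)$, and let $r+s=t$ with $r,s\geq0$. Then
\[
|X|\geq D(d,r,s)=\sum_{\mu\in P(r,s)}d_\mu^2.
\]
Equality holds if and only if $Z(U^*M)=0$ for all distinct $U,M\in X$.
\end{theorem}

\begin{proof}
Put $N:=D(d,r,s)$ and fix $U\in X$. The function $M\mapsto|Z(U^*M)|^2$ lies in $\Hom(t,t)$. By \eqref{eqn:Z} and Theorem \ref{thm:dim}, its integral is $N$ and its value at $M=U$ is $N^2$. Therefore
\begin{equation}
N=\frac1{|X|}\sum_{M\in X}\abs{Z(U^*M)}^2\geq\frac{N^2}{|X|},
\label{eqn:onepoint}
\end{equation}
with equality exactly when the terms with $M\neq U$ vanish.
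\end{proof}

The bound for codes \cite[Theorem 9]{Roy09} is also made explicit by Theorem \ref{thm:dim}. We recall the annihilator argument of Roy and Scott, which we do not change. Call a finite set $X\subseteq\U(d)$ a \defn{code of degree $s$} if $|\tr(U^*M)|^2$ takes $s\geq1$ values on pairs of distinct elements of $X$, none of them equal to $d^2$. The last condition excludes proportional matrices, without which no bound is possible.

\begin{theorem}
\label{thm:code}
A code $X$ of degree $s$ in $\U(d)$ has $|X|\leq D(d,s,s)$. If one of its $s$ values is $0$, then $|X|\leq D(d,s,s-1)$.
\end{theorem}

\begin{proof}
Let the values be $c_1,\ldots,c_s$. Since $\tr(M^*M)=d$, the constants lie in $\Hom(1,1)$. So for each $U\in X$ the function
\[
M\mapsto\prod_{i=1}^s\bigl(\abs{\tr(U^*M)}^2-c_i\bigr)
\]
lies in $\Hom(s,s)$. It is nonzero at $U$ and zero on the rest of $X$, so these $|X|$ functions are independent. If $c_1=0$, replacing the first factor by $\tr(U^*M)$ gives functions in $\Hom(s,s-1)$ with the same property.
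\end{proof}

\section{Weighted designs}
\label{sec:weighted}

A \defn{weighted $t$-design} is a finite set $X\subseteq\U(d)$ with positive weights $w(U)$, summing to $1$, such that \eqref{eqn:design} holds with $\sum_{U\in X}w(U)f(U)$ on the left. The proof of Theorem \ref{thm:design} covers this case too, including the statement about equality for which \cite{Roy09} refers to Levenshtein \cite{Levenshtein98}.

\begin{corollary}
If $(X,w)$ is a weighted $t$-design and $r+s=t$, then every weight is at most $1/D(d,r,s)$. Consequently $|X|\geq D(d,r,s)$, and equality forces all the weights to be equal.
\end{corollary}

\begin{proof}
With weights, \eqref{eqn:onepoint} reads $N\geq w(U)N^2$. Sum the inequalities $w(U)\leq1/N$ over $U\in X$.
\end{proof}

Finally, Theorem \ref{thm:dim} evaluates the upper bound of \cite[Theorem 21]{Roy09} on the smallest weighted design. The convexity argument is the one used there and by de la Harpe and Pache \cite{Harpe05}.

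\begin{theorem}
For all $d$ and $t$, some weighted $t$-design in $\U(d)$ has at most $D(d,t,t)$ elements.
\end{theorem}

\begin{proof}
The space $\Hom(t,t)$ contains the constants and is closed under complex conjugation. It therefore has a basis of real functions $1,g_2,\ldots,g_N$, where $N=D(d,t,t)$. The integral of $g=(g_2,\ldots,g_N)$ lies in the convex hull of the compact set $g(\U(d))\subseteq\mathbb R^{N-1}$. By Carath\'eodory's theorem, it is a convex combination of at most $N$ points $g(U)$. These matrices $U$, weighted by their positive coefficients, form the design.
\end{proof}

\end{document}
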